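\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\infl}{infl}
\DeclareMathOperator{\sol}{sol}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{them}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{INFLECTION POINTS OF PATCHWORKED CURVES AND OF RIGID ISOTOPY CLASSES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Inflection points, Patchworking, Rigid isotopy, Abel's theorem, Real algebraic curves}

\begin{abstract}
We count the real inflection points of curves patchworked from a non-singular tropical curve with arbitrary edge lengths. We then prove that Klein's upper bound cannot be attained in every rigid isotopy class: in each large enough odd degree, some class contains no maximally inflected curve. The main tool is Abel's theorem, which forces all curves of a suitable class to stay close to a fixed multiple curve.
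\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a non-singular real algebraic curve of degree $d\ge2$ in $\CC P^2$, and let $l$ be the order of contact of $X$ with its tangent at a point $p$. If $l\ge3$, then $p$ is an \textbf{inflection point} of multiplicity $l-2$. If $p$ is not real but its tangent is real, we call $p$ a \textbf{solitary tangency} of multiplicity $l-1$. We write $\infl(X)$ and $\sol(X)$ for the numbers of real inflection points and of solitary tangencies, counted with multiplicity.

\begin{thm}[Klein \cite{Kl}, see also \cite{Sch} and \cite{Vi}]\label{klein}
One has $\infl(X)+\sol(X)=d(d-2)$.
\end{thm}

A curve with $d(d-2)$ distinct real inflection points is \textbf{maximally inflected}. Brugall\'e and L\'opez de Medrano asked in \cite{BL} which rigid isotopy classes contain such a curve, and showed that patchworking provides many of them. Let $T_d$ be the triangle with vertices $(0,0)$, $(d,0)$, $(0,d)$. Let $C$ be a non-singular tropical curve with Newton polygon $T_d$ and coefficients $a_{i,j}$, and let $X(t)$ be defined by
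$$P(z,w)=\sum\alpha_{i,j}t^{-a_{i,j}}z^iw^j,\qquad \alpha_{i,j}\in\RR^*.$$
Their main theorem says that $X(t)$ is maximally inflected for small $t>0$, provided that the three edges at each vertex dual to $T_1$ have different lengths. They deduce that up to degree 6, each rigid isotopy class with real points contains a maximally inflected curve. Later work deals with hyperbolic curves \cite{ABL}, with sextics \cite{KKPSS}, and with quartics \cite{CM,Ge}. In particular, Geiger \cite{Ge} studied tropical quartics violating the assumption on lengths.

We first remove this assumption in all degrees. Let $v$ be a vertex dual to $T_1$ whose edges $e_1,e_2,e_3$ are bounded, of lengths $l_1,l_2,l_3$. After homogenizing $P$, dividing by a monomial and rescaling the variables, the three terms dominating at $v$ become $z_1+z_2+z_3$. The new term dominating at the other end of $e_i$ is then
$$\gamma_it^{l_i}z_i^{-1}z_{i+1}^{k_i}z_{i+2}^{2-k_i}\qquad(\gamma_i\in\RR^*,\ k_i\in\ZZ,\ \text{indices modulo }3).$$
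We say that $v$ is \textbf{tied} if $\min l_i$ is attained at least twice, and \textbf{critical} if moreover the three numbers $(-1)^{k_i}\gamma_i$ have the same sign. Put $b_i=|\gamma_i|^{1/4}$ if $l_i$ is minimal, and $b_i=0$ otherwise.

\begin{them}\label{count}
Let $\nu_+$ (resp.\ $\nu_0$) be the number of critical vertices at which $b_1+b_2+b_3-2\max b_i$ is positive (resp.\ zero). Then for small $t>0$,
$$d(d-2)-2\nu_+-2\nu_0\le\infl(X(t))\le d(d-2)-2\nu_+.$$
If $\nu_0=0$, all real inflection points are simple, so $X(t)$ is maximally inflected if and only if $\nu_+=0$.
\end{them}

We do not decide the borderline vertices counted by $\nu_0$. The loss can be large: a standard patchworking has only $3(d-2)$ real inflection points (Proposition \ref{honey}).

In that example, changing the coefficients restores the missing points. One could therefore hope that the conclusion of \cite{BL} for degrees at most 6 holds in every degree. Our main result is that it does not.

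\begin{them}\label{main}
For every $k$ and every large enough odd $d$, there is a rigid isotopy class of non-singular real plane curves of degree $d$ all of whose members satisfy $\infl(X)\le d(d-2)-2k$. In particular, a rigid isotopy class with non-empty real part need not contain a maximally inflected curve.
\end{them}

The proof gives no explicit degree, and leaves the case of even degrees open.

We start from a fixed curve $Z$ having a solitary tangency, and perturb many copies of $Z$ by the method of Harnack and Hilbert. The resulting curve has a deep nest and a long chain of small ovals, whose order is preserved by rigid isotopies. The distances between the copies are holomorphic functions whose arguments are governed by this chain. Abel's theorem then prevents the copies from moving away from $Z$ (Theorem \ref{trap}), so they keep their solitary tangencies.

Several ingredients come from earlier work. Pencils of lines and the braids they define are tools of Fiedler \cite{Fi} and Orevkov \cite{Or1}. Orevkov used Abel's theorem in \cite{Or2} to show that certain perturbations of a triple curve are not algebraic. To compare twistings we use the quasimorphisms of Gambaudo and Ghys \cite{GG}, on the abelian subgroup of the braid group considered in \cite{BK}.

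\tableofcontents

\section{Convention}

A \textbf{rigid isotopy} is a path of non-singular real curves of a given degree. A curve $X$ is \textbf{dividing} if $X\setminus\RR X$ has two components. We then choose one of them, $X_+$, and orient $\RR X$ as its boundary. We use the same letter for a curve and its equation.

At a solitary tangency of multiplicity one, the Gauss map is tangent to a non-real line, hence is transverse to the real dual plane. Such a tangency therefore persists under any small holomorphic perturbation of the germ.

From Section \ref{deep} on, we project from the origin $A$ of the $(z,w)$-plane, with coordinates
$$x=\frac{z+iw}{z-iw}=e^{2i\phi},\qquad y=\frac1{z-iw}=\eta e^{i\phi}.$$
Real points are those with $\phi$ and $\eta$ real, and $(\phi,\eta)$ is identified with $(\phi+\pi,-\eta)$. Real lines through $A$ correspond to the boundary of $\DD=\{|x|\le1\}$. The \textbf{sheets} of a surface lying over $\DD$ are the local branches of $y$, or of $\eta$.

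\section{Patchworked curves}

We use the following facts from \cite[Section 5]{BL}, see Theorem 5.6 and the proof of Theorem 5.7 there. They hold for every non-singular $C$. The $3d(d-2)$ inflection points tropicalize into disjoint subsets of $C$, called inflection components. For each tied vertex $v$, exactly one component $\mathcal E_v$ meets the open star of $v$, and it receives six inflection points. Every other component receives at most three, and as many components receive one as receive two.

If there are $\nu$ tied vertices, it follows that $d(d-2)-2\nu$ components receive an odd number of inflection points. Each of them receives a real one.

\begin{lemma}\label{local}
Let $v$ be tied. If $v$ is not critical, or if $2\max b_i>b_1+b_2+b_3$, then $\mathcal E_v$ receives a real inflection point of odd multiplicity. If $v$ is critical and $2\max b_i<b_1+b_2+b_3$, then two solitary tangencies tropicalize to $v$.
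\end{lemma}

\begin{proof}
Write $P=z_1+z_2+z_3+R$, and work in the chart $z_3=-1$. By convexity, a monomial $t^\lambda z_1^{m_1}z_2^{m_2}z_3^{m_3}$ of $R$ satisfies $\lambda\ge-m_il_i$, with equality only for the term attached to $e_i$. At least one $m_i$ is negative. Put $\hat\gamma_i=(-1)^{k_i}\gamma_i$.

Suppose that $v$ is not critical, say $\hat\gamma_1\hat\gamma_2<0$. Consider the segment of $z_1+z_2=1$ where $z_i\ge t^{2l_i/5}$ for $i=1,2$. Near it the gradient of $R$ tends to $0$, and $\RR X(t)$ is a graph. At the end $z_i=t^{2l_i/5}$, the second derivatives of $R$ are dominated by $2\hat\gamma_it^{l_i}z_i^{-3}$. So the curvature has opposite signs at the two ends.

Suppose now that $v$ is critical, and let $l=\min l_i$. In the affine coordinates $s=z_1$ and $t^{-l}(z_1+z_2+z_3)$, the curve converges over $s\ne0,1$ to the graph of a rational function. Up to sign and an affine summand, its polar parts identify it as
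$$f(s)=\frac{b_1^4}{s}+\frac{b_2^4}{1-s}-b_3^4s^2.$$
If some $b_i$ vanishes, say $b_3$, and $b_1\ne b_2$, then $f''$ has a simple real zero. If none vanishes and, say, $b_3>b_1+b_2$, then $f''/2$ is strictly convex on $(0,1)$ with minimum $(b_1+b_2)^4-b_3^4<0$, so it has simple real zeros.

Finally, $f$ differs by an affine function from $q^2/(s(1-s))$, where
$$q=b_1^2(1-s)+b_2^2s-b_3^2s(1-s).$$
The discriminant $(b_1^2+b_3^2-b_2^2)^2-4b_1^2b_3^2$ of $q$ is negative when the strict triangle inequalities hold. The roots of $q$ then give solitary tangencies of multiplicity one, which persist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
In the first case of the lemma, $\mathcal E_v$ receives by parity two distinct real inflection points. So there are at least $d(d-2)-2\nu_+-2\nu_0$ distinct real inflection points, and $\sol(X(t))\ge2\nu_+$. Now apply Theorem \ref{klein}.
\end{proof}

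\section{Curves with a deep nest}\label{deep}

\subsection{The pencil of lines}

We call $X$ \textbf{deep} if it is non-singular, dividing, of odd degree $d$, misses $A$, and has exactly $(d-3)/2$ ovals around $A$. These ovals and the pseudo-line are the \textbf{layers}. The other ovals are the \textbf{beads}.

A real line through $A$ meets the layers at least $d-2$ times. Suppose that the real ramification points of $x$ are simple. By B\'ezout's theorem, the layers then form $d-2$ \textbf{strands}, which are graphs over $\partial\DD$ except for \textbf{zigzags}, where a strand has three branches. Beads and zigzags project to disjoint intervals. A layer, with its strands and zigzags, is \textbf{positive} if $x$ has positive degree on it.

Let $\Sigma$ be the closure of $X_+\cap\{|x|<1\}$. Over $\partial\DD$, its sheets are the positive strands and one \textbf{free sheet}. At a positive zigzag, the two outer branches are sheets of $\Sigma$, and the strand and the free sheet exchange their roles.

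We enlarge $\Sigma$ to a surface $\widehat\Sigma$ by adding a thin band of $X_+$ along the middle branch of each positive zigzag. The boundary of $\widehat\Sigma$ consists of the positive layers and of a circle $\beta$ of degree one, which follows the free sheet. The \textbf{branchings} are the positive zigzags and the ramification points of $\Sigma$ over $|x|<1$, counted with multiplicity. Each contributes $-1$ to the Euler characteristic of $\widehat\Sigma$.

Along an arc of $\partial\DD$ joining two beads, the sheets of $\Sigma$ describe a braid. The \textbf{reduced braid} is obtained by inserting a positive half twist at each positive zigzag. In it the strands stay real, and the free sheet passes each zigzag counterclockwise.

\begin{lemma}\label{pencil}
Between two consecutive beads, all sheets $\eta$ of $\Sigma$ stay in one closed half-plane bounded by $\RR$. Along a path of deep curves, $\widehat\Sigma$ changes by an isotopy. The number of branchings, the cyclic order of the beads and the reduced braids do not change.
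\end{lemma}

\begin{proof}
Near a real ramification point, the sign of $\im\eta$ on $X_+$ is determined by the direction in which $\RR X$ runs along the line of the pencil. This direction is the same at both ends of a zigzag, which proves the first claim.

By B\'ezout's theorem, no non-real ramification point lies over $\partial\DD$. The only event in a generic path is a flex of a layer with tangent through $A$. Its model is $\phi=\pm(\eta^3+\eps\eta)$ with $X_+=\{\im\eta>0\}$. The ramification point $\eta=i\sqrt{\eps/3}$, which becomes a zigzag for $\eps<0$, lies in $\Sigma$ exactly when the layer is positive. The remaining claims are read off from this model.
\end{proof}

\subsection{Braids}

A path of configurations of $n$ points in $\CC$ defines a braid, by projection to the real axis. Averaging over directions of projection shows that its word length is $O(1+\mathrm{Var})$, where $\mathrm{Var}$ is the total variation of the arguments of all differences. Let $\tau_j$ be the braid in which one point turns once counterclockwise around a tight group of $j$ others, so that $\tau_0=1$.

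A homogeneous quasimorphism is a real function on a group which is additive up to a bounded error, and additive on commuting elements. It is invariant under conjugation. So inserting a bounded number of half twists in a braid changes its value by $O(1)$.

\begin{lemma}\label{qm}
The braid group on $n$ strands has homogeneous quasimorphisms $q_1,\dots,q_{n-1}$ with $q_k(\tau_j)=\delta_{jk}$.
\end{lemma}

\begin{proof}
For rational $\lambda\in(0,1)$, the Levine--Tristram signature of the closure at $e^{2\pi i\lambda}$ is a quasimorphism \cite{GG}. By the formula for torus links (see \cite{GG}), its homogenization takes the value
$$l\sum_{a=1}^{l-1}\bigl(2|\lambda-a/l|-1\bigr)$$
on the full twist $\Delta_l^2$ of $l$ strands. These functions of $\lambda$ are linearly independent, since their first corner is at $1/l$. It remains to note that the full twists commute and that $\tau_j=\Delta_{j+1}^2\Delta_j^{-2}$.
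\end{proof}

\subsection{The curve $Z$}\label{Z}

Let $\kappa\in\{12,13\}$. We will treat the degrees $d\equiv2\kappa+1$ modulo $4$. Take general nested ellipses $E_1,\dots,E_\kappa$ centered at $A$, with equations negative at $A$, and set $Z=E_1\cdots E_\kappa+\eps$ with $\eps$ small. This is a non-singular centrally symmetric curve of genus $g=(2\kappa-1)(\kappa-1)$, with $\kappa$ nested convex ovals. Let $J$ be the outer oval, and let $S$ be the half of $Z$ lying over $\DD$.

The surface $S$ has a solitary tangency of multiplicity one. Indeed, a node $p$ of $E_1\cdots E_\kappa$ is not real, and the real line $p\bar p$ is transverse to both branches. As $\eps\to0$, a piece of the dual of $Z$ converges to the pencil of lines through $p$, which meets the real dual plane transversally at $p\bar p$.

For a real curve $Z'$ close to $Z$, the map $\omega\mapsto[\re\omega]$ identifies the real holomorphic forms on $Z'$ with $H^1(S;\RR)$. We write $\omega'_\xi$ for the form of class $\xi$, and $\omega_\xi$ when $Z'=Z$. Let $V\subset H^1(S;\RR)$ consist of the classes vanishing on the ovals. It has codimension $\kappa-1$ and a non-degenerate intersection form.

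We use Abel's theorem in the following form. Let $\psi$ be a holomorphic form on the interior of the half $S'$ of $Z'$, with class $iv$ where $v\in V$. Let $\Phi$ be a primitive of $\psi$ near the boundary. Stokes' formula applied to $\psi\wedge\omega'_\xi=0$ gives, for a suitable sign of the intersection form,
\begin{equation}\label{abel}
\langle v,\xi\rangle=\im\int\Phi\,\omega'_\xi\qquad(\xi\in V),
\end{equation}
the integral being taken over curves parallel to the ovals.

Forms on $Z$ are even or odd under the central symmetry. All odd forms have their class in $V$. So do some non-zero even forms, since these span a space of dimension $(\kappa-1)^2$. We fix a short arc $I\subset J$ such that:
\begin{itemize}
\item $I$ is cut off by a line $L$ meeting $\RR Z$ only at the ends of $I$, with $L>0$ on $I$ and $L(A)<0$;
\item some even $\omega_\xi$ with $\xi\in V$ has no zero on the closure of $I$;
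\item for some $\xi\in V$, the function $\omega_\xi/d\phi$ is strictly monotone on $I$.
\end{itemize}

\begin{lemma}\label{forms}
For every arc $I'\subset J$ there is $k_0$ with the following property. Given at most $\kappa m-k_0$ points of $J$, there is a real polynomial of degree $m$, non-negative on $\RR Z$, whose zeros on $Z$ are $\kappa m$ distinct double zeros: the given points, and points of $I'$.
\end{lemma}

\begin{proof}
The quotient of the Jacobian of $Z$ by the classes $D-\bar D$ is a real torus of dimension $g$. Sums of $g$ points of any arc fill an open subset of it. Hence sums of $k$ points of $I'$ fill the torus for $k\ge k_0$. Keeping $g$ points in reserve, we can make all points distinct and avoid any finite set.

The line at infinity cuts a divisor $H+\bar H$. We can thus complete the given points to a reduced divisor $D'$ such that $D'-mH-D+\bar D$ is the divisor of a function $u$, for some $D$. The function $u(p)\overline{u(\bar p)}$ has divisor $2D'-m(H+\bar H)$, and is the restriction of the required polynomial.
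\end{proof}

\subsection{Construction}

Fix $r\ge3$, and choose points
$$t_{2r+1}<\dots<t_2<t_1<t'_2<\dots<t'_{2r+1}$$
dividing $I$ into arcs of equal $\phi$-length. Let $d$ be large, and put $N=\kappa d$ and $c=-2\kappa^2$.

For $1\le i\le2r+1$, apply Lemma \ref{forms} and subtract a small positive constant. This gives a polynomial $P_i$ of degree $d-2\kappa i$ whose zeros on $Z$ are real and simple, and come in close pairs. It is positive on $\RR Z$ except inside the pairs. We put one pair at $t'_i$ if $i\ge2$. We put the others in a small fixed arc around $t_i$, all but a bounded number within $1/d$ of $t_i$. Set $P_0=1$.

Let $Q$ be the product of $L$ and of $n$ disjoint ellipses around $A$, lying between the two innermost ovals of $Z$, where $2n+1=d-2\kappa(2r+2)$. We take $Q>0$ on $I$. Note that $n\equiv\kappa$ modulo 2. Adding a multiple of $Z$, we assume that $P_{2r+1}$ vanishes at no singular point of $ZQ$. Define
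$$F_{2r+2}=Q,\qquad F_i=\eps_iP_i-ZF_{i+1},\qquad 1\gg\eps_{2r+1}\gg\dots\gg\eps_0>0,$$
and let $M_d$ be the curve $F_0$, of degree $d$. Each step smooths the union of $Z$ with the previous curve. It adds \textbf{copy $i$} of $Z$, on which $Z$ is approximately a small positive multiple of $P_i/P_{i+1}$, with $P_{2r+2}=Q$.

\begin{lemma}\label{model}
The curve $M_d$ is deep, and has the following properties.
\begin{enumerate}
\item[(a)] The surface $\Sigma$ consists of halves $S_0,\dots,S_r$ of the copies $0,2,\dots,2r$. The innermost oval of $M_d$ lies on one of them.
\item[(b)] There are $2r+1$ positive zigzags, all near $J$. Two join $S_{j-1}$ to $S_j$ for each $j$, and one joins $S_r$ to itself. The positive layers near $J$ are the pseudo-line and $r$ ovals.
\item[(c)] Over $I$, each pair of zeros of $P_{2j+1}$ (resp.\ $P_{2j}$) contributes $\tau_j$ (resp.\ $\tau_j^{-1}$) to the braid: $S_j$ turns around $S_0,\dots,S_{j-1}$.
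\item[(d)] In the reduced braid, the winding number of the free sheet around each of these $r$ ovals, over a period $2\pi$, is congruent to $1$ modulo $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The only real singular points of $ZQ$ are the ends of $I$. There, $Z$ and $L$ both increase along the ray from $A$. So every real line through $A$ meets $F_{2r+1}$ in real points only. This curve is dividing, and we orient it negatively. Its pseudo-line follows $I$ and the outer part of $L$.

For $i\le2r$, the singular points of $ZF_{i+1}$ are nodes at the zeros of $P_{i+1}$. At such a node $P_i>0$, and along the ray $Z$ increases while $F_{i+1}$ decreases. Hence the smoothing opens a short interval of lines on which copies $i$ and $i+1$ are not real, and both new ramification points are real. This smoothing respects orientations if consecutive copies turn in opposite directions. So the curve is dividing, its halves being glued from halves of the copies. This proves the first part of (a).

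The zeros lie along $I$ in groups indexed by $2r+1,\dots,2,1,2,\dots,2r+1$. Two consecutive zeros of the same $P_i$ bound a bead. Two consecutive zeros of $P_i$ and $P_{i+1}$ bound a zigzag with middle branch on copy $i$. The last and the first zero bound a zigzag with middle branch on the pseudo-line of $F_{2r+1}$. Thus $d-2$ strands run around $\partial\DD$, and $M_d$ is deep. A zigzag is positive when its middle branch is negative. The $2r+2$ sheets near $J$ give $2r+1$ positive strands, and (b) follows.

On the innermost oval of $Z$, the sign of $Q$ is $(-1)^{\kappa+1}$, whereas $Z$ has sign $(-1)^\kappa$ inside. So copy $2r+1$ lies outside this oval. The other copies lie in $\{Z>0\}$, at distances increasing with $i$. The innermost one is therefore copy $0$ or copy $2r$.

For (c), push the path slightly into $\DD$ at each zero. Then $S_j$ is much farther from $Z$ than the previous sheets, and it winds as $P_{2j}/P_{2j+1}$ does. The exponents of $\tau_j$ add up to $c$, since $P_{2j}$ has $4\kappa^2$ more zeros than $P_{2j+1}$. The oval shared by $S_{k-1}$ and $S_k$ is encircled in the twists $\tau_j$ with $j\ge k$. Its two zigzags add half a turn each, so its winding number is $1+(r-k+1)c$.
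\end{proof}

As $d\to\infty$, the form $\frac1Nd\log(P_{2j}/P_{2j+1})$ tends to the form with purely imaginary periods and residues $2$ and $-2$ at $t_{2j}$ and $t_{2j+1}$. Let $iv_j$ be its class on $S$. By \eqref{abel},
\begin{equation}\label{vj}
\langle v_j,\xi\rangle=2\pi\int_{t_{2j+1}}^{t_{2j}}\omega_\xi\qquad(\xi\in V).
\end{equation}
By the choice of $I$, the $v_j$ are non-zero and pairwise distinct.

\section{Trapping a rigid isotopy class}

Fix $\rho<1$ such that the ramification points of $S$, and the solitary tangency found above, lie over $|x|<\rho$. The circle $\Gamma=\{|x|=\rho\}$ divides $\DD$ into the \textbf{core} and the \textbf{collar}. We also fix a small $\delta>0$, depending only on $Z$, $I$ and $\rho$.

Since $Z$ has finitely many automorphisms, there are eight points on its innermost oval such that no non-zero projective vector field is tangent to $Z$ at all of them. Near $Z$, no other curve through these points is projectively equivalent to $Z$. Choose $p_1,\dots,p_8$ within $1/d$ of them on the boundary of $S_r$. We call the oval through the $p_i$ the \textbf{reference oval}.

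\begin{defi}
Let $\T_d$ be the path component of $M_d$ in the set of deep curves through $p_1,\dots,p_8$ which satisfy the following at every point of $\Gamma$.
\begin{enumerate}
\item[(T1)] Within distance less than $\delta$ of each sheet $y$ of $S$ lie exactly $r+1$ sheets of $\Sigma$, which form a \textbf{cluster}.
\item[(T2)] Each cluster can be numbered $y_0,\dots,y_r$ so that $10|y_a-y_b|<|y_j-y_a|$ whenever $j\ge2$ and $a,b<j$.
\end{enumerate}
\end{defi}

The numbering is unique up to exchanging $0$ and $1$. A curve of $\T_d$ is \textbf{generic} if its real ramification points are simple and it has no branching over $\Gamma$. Such curves are dense. The two clusters attached to $J$ are the \textbf{outer} ones. For $j\ge1$, let $c_j$ be the winding number of $\eta_j-\eta_0$ in an outer cluster, along $\Gamma$ and over a period $2\pi$. By continuity $c_j=c$ for $j\ge2$, whereas $c_1\in\frac12\ZZ$ may vary.

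\begin{lemma}\label{structure}
Let $X\in\T_d$.
\begin{enumerate}
\item[(a)] Over the core, $\Sigma$ is a disjoint union of surfaces $\Sigma_1,\dots,\Sigma_r$. Here $\Sigma_1$ contains the sheets $0$ and $1$. For $j\ge2$, the surface $\Sigma_j$ contains the sheets $j$ and is $O(\delta)$-close to $S$. If $f_j$ is the restriction to $\Sigma_j$ of the monic equation in $y$ of $\Sigma_1$, then $d\arg f_j$ has the same periods as for $M_d$.
\item[(b)] Over the collar, the outer clusters form a union $\Omega$ of components of $\widehat\Sigma$, which contains $\beta$. The other clusters have real boundary values and are $O(\delta)$-close to $S$.
\item[(c)] If $X$ is generic, $\Omega$ has $2r+1-2(c_1-c)$ branchings, $c_1\ge c$, and $\Omega$ has genus at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a path in $\T_d$, only branchings between sheets $0$ and $1$ can cross $\Gamma$. So the decompositions and the periods are inherited from $M_d$. Closeness follows from (T1) and the maximum principle, applied in (b) after reflection in $\partial\DD$.

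A branching leaving $\Omega$ increases $2c_1$ by one, which gives the count in (c). For $j\ge2$, the surface $\Sigma_j$ has as many ramification points as $S$. The surface $\Sigma_1$ is locally a two-valued graph over $S$, so it has at least twice as many. The total number of branchings is constant, hence $c_1\ge c$.

The union of $\Omega$ with the sheets $0$ and $1$ outside $\Omega$ changes by an isotopy, so it stays connected. Therefore each component of $\Omega$ contains one of the $k\le2$ circles formed over $\Gamma$ by the outer sheets $0$ and $1$. Now $\Omega$ has $(r+2)+(r-1+k)$ boundary circles and Euler characteristic at least $-(2r+1)$. So twice its genus is at most $k$.
\end{proof}

\begin{prop}\label{improve}
If $r$ is large enough, and then $d$ is large enough, every generic $X\in\T_d$ satisfies \textup{(T1)} with $\delta/2$ in place of $\delta$ and \textup{(T2)} with $20$ in place of $10$. Moreover its sheets $j\ge2$ have no branching over $\rho\le|x|\le\sqrt\rho$.
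\end{prop}

The proof occupies Section \ref{end}. We first draw the consequences.

\begin{thm}\label{trap}
For such $r$ and $d$, every curve rigidly isotopic to $M_d$ is the image of a curve of $\T_d$ under a real projective transformation.
\end{thm}

\begin{proof}
We show that these images form an open and closed set of non-singular curves. The reference oval is $C^1$-close to the innermost oval of $Z$, by reflection and Cauchy's estimates. So by the implicit function theorem, a curve near $X\in\T_d$ can be brought back through $p_1,\dots,p_8$ by a small projective transformation. This proves openness.

Suppose that $\sigma_nX_n\to X$, with $X$ non-singular and $X_n\in\T_d$ generic. If the $\sigma_n$ were unbounded, we could let them converge after scaling to a matrix of rank $2$ or $1$. In rank $2$, the curve $X$ would contain a line. In rank $1$, the surface $\Sigma_r$ minus a few small discs would be sent near one point of $X$, hence into a disc of $\sigma_nX_n$. This is impossible since it has positive genus.

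So we may assume that $X_n$ converges to a non-singular curve $X'$. It misses $A$ by Lemmas \ref{model}(a) and \ref{structure}(b), hence is deep. Near $\Gamma$, its sheets $j\ge2$ are limits of holomorphic graphs. They meet no other sheet because $X'$ is non-singular. By Proposition \ref{improve}, conditions (T1) and (T2) hold for $X'$, so $X'\in\T_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $X\in\T_d$, each of $\Sigma_2,\dots,\Sigma_r$ contains a solitary tangency. Counting their conjugates, Theorem \ref{klein} gives $\infl(X)\le d(d-2)-2(r-1)$. Take $r>k$ large and apply Theorem \ref{trap}. The two values of $\kappa$ cover all large odd degrees.
\end{proof}

\section{End of the proof of Theorem \ref{main}}\label{end}

Fix $r$, and a sequence of generic curves $X_d\in\T_d$ with $d\to\infty$. We pass to subsequences freely. Unless otherwise stated, constants may depend on $r$, but not on $d$. The number of branchings is bounded. So their projections, including both ends of each positive zigzag, converge to a finite set $B\subset\DD$, to which we add $0$. We use Lemma \ref{qm} with $n=2r+2$, completing smaller families of sheets by distant fixed points.

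\subsection{The limit curve}

\begin{lemma}\label{bloch}
Let $y,y'$ be two sheets over a disc of radius $R$ in $\DD\setminus\{0\}$ containing no branching. At its center, the derivative of $\log((y-y')^2/x)$ is $O(N/R)$.
\end{lemma}

\begin{proof}
For $t>0$, the product of $(y-y')^2-tx$ over all pairs of sheets is holomorphic on $\DD$, and is non-zero for all but finitely many $t$. On $\partial\DD$ it is a power of $x$ times factors $\eta-\eta'\pm\sqrt t$. There are $O(N)$ beads. By Lemma \ref{pencil}, we can cut $\partial\DD$ into $O(N)$ arcs on which each factor stays in a closed half-plane. Passing inside a boundary zero only decreases the argument. So the product has $O(N)$ interior zeros, uniformly in $t$.

It follows that every disc contained in the image of $\log((y-y')^2/x)$ has radius $O(N)$. Bloch's theorem concludes.
\end{proof}

\begin{lemma}\label{limit}
Over $|x|<1$, the surfaces $\Sigma$ converge to $r+1$ times the half $S'$ of a real curve $Z'$ of degree $2\kappa$. This curve is $O(\delta)$-close to $Z$ and passes through the eight points chosen on $Z$.
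\end{lemma}

\begin{proof}
Away from $B$, a ratio $(y-y')/(y''-y')$ of three sheets omits $0$, $1$ and $\infty$. By Montel's theorem, we may assume that along every path it converges to a function omitting these values, or to one of these constants.

Over the collar, take for $y',y''$ the two sheets of the reference oval. With (T1), this shows that all sheets are locally bounded off $B$. By the maximum principle they are locally bounded on $|x|<1$. The function $f_r$ has no zero, and the periods of $d\arg f_r$ are unbounded because $v_r\ne0$. So $f_r\to0$ by Hurwitz's theorem. By (T2), all sheets of a cluster then have the same limit. Hence the monic equation of $\Sigma$ converges to $(Z')^{r+1}$, where $Z'$ is monic of degree $2\kappa$ in $y$ with holomorphic coefficients.

Near a point of $\partial\DD\setminus B$, each cluster contains a sheet with real boundary values. After reflection, Montel's theorem shows that the branches $\eta$ of $Z'$ extend holomorphically and are real there. At a point of $B\cap\partial\DD$, the non-outer branches extend by Lemma \ref{structure}(b). An outer branch omits the two reference sheets on a punctured disc, so it is meromorphic by Picard's theorem. It has no pole, since on the real axis it lies between the reference sheets. By reflection in $\partial\DD$, the coefficient of $y^{2\kappa-k}$ in $Z'$ is a polynomial of degree at most $k$. So $Z'$ is a real curve of degree $2\kappa$. The last claims follow from Lemma \ref{structure}.
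\end{proof}

In particular $Z'$ is non-singular and unramified over the collar. By Lemma \ref{bloch}, we may assume that along every path avoiding $B$,
$$\frac1N\,d\log(y_j-y_a)\longrightarrow\psi_j\qquad(a<j).$$
By (T2), the limit does not depend on $a$. For $j\ge2$ we have $\frac1Nd\log f_j\to2\psi_j$. So $\psi_j$ is a holomorphic form on $S'$ over the core, of class $iv_j$.

If $(y_{j-1}-y_0)/(y_j-y_0)$ does not tend to $0$, it has a finite non-vanishing limit, and $\psi_j=\psi_{j-1}$. This is impossible for $j\ge3$, and we will exclude it for $j=2$ in Lemma \ref{nonzero}. Until then, the numbering extends off $B$ up to permuting $0,1$, or $0,1,2$ in this exceptional case. Either way each $\psi_j$ is single-valued on $S'$.

Let $\gamma$ be a fixed path in the collar avoiding $B$ and $\partial\DD$. Let $\Lambda$ be a family of sheets of the two outer clusters, with numbers $j_0^\pm<j_1^\pm<\cdots$. Along $\gamma$, each sheet is much farther from the previous ones than these are from each other. So up to bounded factors, the braid of $\Lambda$ is a product of commuting twists, in which the sheet $j_k^\pm$ turns around $k$ others. This remains true in the exceptional case, where the shape of the triangle $y_0y_1y_2$ converges. Thus
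\begin{equation}\label{twist}
\lim\frac{2\pi}N\,q_k(\Lambda,\gamma)=\im\int_\gamma\psi^+_{j_k^+}+\im\int_\gamma\psi^-_{j_k^-},
\end{equation}
where $\pm$ indicates the cluster and missing terms are zero.

At an interior point of $B$, the form $\psi_j$ has at most a simple pole by Lemma \ref{bloch}, with real residue. The braid of a cluster around this point is a product of boundedly many half twists, so the residue vanishes by \eqref{twist}. Therefore, for $j\ge2$, the form $\psi_j$ is holomorphic on the interior of $S'$. By reflection, it is holomorphic and real along the ovals other than $J$.

\subsection{Boundary values}

Let $\theta_j(\phi)=\im\int\psi_j$ near $J$. The two outer clusters correspond to $\phi$ and $\phi+\pi$.

\begin{lemma}\label{boundary}
Locally, $\theta_j=O(1+|\log\mathrm{dist}(\cdot,B)|)$. Outside a countable subset of the real axis, $\theta_j$ has vertical limits. Formula \eqref{twist} holds for a real interval $\gamma$ with ends outside this set, if $\Lambda$ is a union of components of $\Omega$ over a neighborhood of $\gamma$.
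\end{lemma}

\begin{proof}
Let $D$ be a half-disc with real center $u$ and radius $R$, at distance at least $R$ from $B$. Over $D$ the sheets are single-valued, and all but one are real on the diameter. Choose a point $\phi_O$ under each bead $O$. By Lemma \ref{pencil}, for two sheets we can write
$$\arg(\eta-\eta')=k\pi+\sum_O\epsilon_O\arg(\phi-\phi_O)+\alpha_1+\alpha_2.$$
Here $\epsilon_O\in\{0,\pm1\}$, the function $\alpha_1$ is harmonic on $\im\phi>0$ with values in $[0,\pi]$, and $\alpha_2$ vanishes on the diameter. For two real sheets only $k\pi+\alpha_2$ occurs.

After reflection, $\partial\alpha_2/\partial\phi$ is holomorphic, and it is $O(N/|\im\phi|)$ by Lemma \ref{bloch}. Multiply it by $(\phi-u)^2-R^2$ and apply the maximum principle: it is $O(N/R)$ for $|\phi-u|\le R/2$. So $\theta_j$ has bounded oscillation there, uniformly in $R$. Chaining such half-discs and the discs of Lemma \ref{bloch} gives the first claim.

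Assume that $u$ is not an atom of the limit distribution of the beads. Move it by $o(1)$ so that it is at distance at least $N^{-2}$ from every $\phi_O$. This changes the braid along $\gamma$ by a word of length $o(N)$. On the vertical segment over $u$, between the heights $N^{-4}$ and $s$, each argument has variation at most
$$\sum_O\arctan\frac{s}{|u-\phi_O|}+O(\log N)+O(Ns).$$
After dividing by $N$ and letting $d\to\infty$, this tends to $0$ with $s$. In particular vertical limits exist.

Below the height $N^{-4}$, differences of strands are horizontal up to an angle $o(1)$. Up to the same angle, the free sheet is on the same side of all of them. So this part of the segment contributes a braid of bounded length.

Finally, the braid of $\Lambda$ around the rectangle $\gamma\times[0,s]$ is a product of boundedly many half twists. Apply \eqref{twist} to the upper side, and let $s\to0$.
\end{proof}

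The beads of $X_d$ correspond to those of $M_d$. By continuity they have angles $\phi$ modulo $2\pi$, which lie in the same order in an interval of length less than $\pi$. The zeros of $P_i$ near $t_i$ give $2N+O(1)$ beads. Let the probability measure $\mu_i$ be their limit distribution. Let $\vartheta_j$ be the $2\pi$-periodic function vanishing outside the limit interval, with derivative $2\pi(\mu_{2j+1}-\mu_{2j})$. Because of the order,
\begin{equation}\label{support}
0\le\vartheta_j\le2\pi,\quad\text{and the $\vartheta_j$ are supported on arcs $I_j$ with disjoint interiors modulo }\pi.
\end{equation}
Put $\bar\vartheta_j(\phi)=\vartheta_j(\phi)+\vartheta_j(\phi+\pi)$. Identities between boundary values will be understood almost everywhere.

By Lemma \ref{pencil}, the braid between consecutive beads has bounded length. Between any two beads, it differs from the braid of $M_d$ by boundedly many half twists. So on a real interval, the left side of \eqref{twist} is computed from Lemma \ref{model}(c), by erasing the strands not in $\Lambda$. For $\Lambda=\Omega$ we get
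\begin{equation}\label{sum}
\theta_j(\phi)+\theta_j(\phi+\pi)=\bar\vartheta_j(\phi)+\mathrm{const}\qquad(j\ge1).
\end{equation}
We now separate the two clusters.

\begin{lemma}\label{sides}
There is a set $\Xi$ of at most seven points modulo $\pi$ such that, for $j\ge2$,
$$\theta_j=\vartheta_j+\chi_j+\mathrm{const},$$
where $\chi_j$ is locally constant off $\Xi$ and $\chi_j(\phi+\pi)=-\chi_j(\phi)$.
\end{lemma}

\begin{proof}
Call $p\in\partial\DD$ bad if, over a small neighborhood of $p$, the component of $\Omega$ meeting $\beta$ contains the sheets $0,1,2$ of one cluster. This component can then be joined to three boundary circles of $\Omega$: the circle $\beta$, and the circles of the sheets $1$ and $2$ over $\Gamma$. With $k$ bad points, contracting these circles embeds the graph $K_{3,k}$ in a surface of genus at most $1$. Euler's formula gives $3k\le2(k+3)$, so $k\le6$. Let $\Xi$ consist of the bad points and one end of the limit interval of beads.

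Let $p\notin\Xi$. Near $p$, one of the two rays carries no bead. Give the sign $-$ to its cluster. The local components not meeting $\beta$ have real boundary values. By reflection, each converges uniformly to one branch of $Z'$. Erase all those in the cluster $-$, and let $j_0<j_1<\cdots$ be the numbers remaining in it. Since $p$ is not bad, $j_k>k$ for $k\ge2$.

The twists of Lemma \ref{model}(c) encircle only the $r$ extreme positive strands of $\Omega$ on the side $+$. The cluster $+$ contains at least $r$ strands, so none of these is erased. Hence the left side of \eqref{twist} is unchanged, and $\theta^-_k-\theta^-_{j_k}$ is constant near $p$. By descending induction, $\theta_k^-$ is constant near $p$ for $k\ge2$. The lemma now follows from \eqref{sum}.
\end{proof}

\subsection{Application of Abel's theorem}

Apply \eqref{abel} to $\psi_j$, integrating at height $s$ above $J$. There $\re\Phi=O(|\log s|)$ and $\im\omega'_\xi=O(s)$. The other ovals contribute nothing. Letting $s\to0$, Lemmas \ref{boundary} and \ref{sides} give
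\begin{equation}\label{key}
\langle v_j,\xi\rangle=\int_J(\vartheta_j+\chi_j)\,\omega'_\xi\qquad(j\ge2,\ \xi\in V).
\end{equation}

\begin{lemma}\label{pin}
As $r\to\infty$, the limit curves $Z'$ tend to $Z$, whatever the sequences $X_d$.
\end{lemma}

\begin{proof}
The classes $\xi\in V$ with $\int_p^{p+\pi}\omega'_\xi=0$ for all $p\in\Xi$ form a subspace of codimension at most $7$. For them, $\chi_j$ drops out of \eqref{key}. Along a sequence $r\to\infty$, let these subspaces converge to $U$, and let $Z'$ converge to $Z''$.

By \eqref{support}, at least half of the indices $2\le j\le r$ satisfy $|I_j|\le2\pi/(r-1)$. The points $t_i$ are equally spaced, so the corresponding $t_{2j}$ have infinitely many limit points $p$. Compare \eqref{vj} with \eqref{key}, multiply by $r$, and pass to the limit. For each such $p$ we find $p''\in Z''$ and $\lambda\in\RR$ with
$$\frac{\omega_\xi}{d\phi}(p)=\lambda\,\frac{\omega''_\xi}{d\phi}(p'')\qquad\text{for all }\xi\in U.$$
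So the maps of $Z$ and $Z''$ to projective space defined by $U$ have infinitely many common values, hence the same image.

Both maps are birational. Indeed, $U$ has codimension $e\le\kappa+6$ in the canonical system. Otherwise the image would be a non-degenerate curve of degree at most $g-1$ in $\CC P^{g-1-e}$. Since $g>3e+1$, the map would have degree $2$, and by Castelnuovo's bound the image would have genus at most $e$. The gonality of $Z$ or $Z''$ would then be at most $e+3\le\kappa+9$. But a non-singular plane curve of degree $2\kappa$ has gonality $2\kappa-1>\kappa+9$ (see \cite{ACGH} for these classical facts).

Thus $Z''$ is isomorphic to $Z$, hence projectively equivalent to it. It is $O(\delta)$-close to $Z$ and passes through the eight points, so $Z''=Z$.
\end{proof}

\begin{lemma}\label{nonzero}
For $j\ge2$, neither $\bar\vartheta_j$ nor $\bar\vartheta_j-\bar\vartheta_1$ is constant. In particular $\psi_1\ne\psi_2$.
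\end{lemma}

\begin{proof}
By \eqref{support} and \eqref{sum}, and since $r\ge3$, it suffices to show that $\vartheta_j\ne0$ for all $j\ge2$. Suppose that $\vartheta_j=0$. In this proof constants depend only on $Z$, $I$ and $\rho$.

Let $\omega_0=dz/Z_w$, an even form without zeros on $J$. Let $m$ be the norm of the linear function $G\mapsto\int_J\chi_jG\omega_0$ on homogeneous polynomials $G(z,w)$ of degree $7$. The function $\chi_j$ changes sign at an odd number of points modulo $\pi$, at most seven. So there is such a polynomial $\Pi$ with $\chi_j\Pi\ge0$, which is a product of unit linear forms and a power of $z^2+w^2$.

Let $\zeta$ be a smooth form on $J$. By interpolation at the zeros of $\Pi$, its odd part equals $(G+u\Pi)\omega_0$, with $\|G\|+\sup|u|=O(\|\zeta\|_{C^7})$. Hence
$$\int_J\chi_j\zeta=O(m\|\zeta\|_{C^7}).$$
Apply this to $\zeta=\omega'_\xi-\omega_\xi$, which is $O(\delta\|\xi\|)$. For $\omega_\xi=G\omega_0$, formula \eqref{key} gives $m=O(\|v_j\|)+O(\delta m)$, so $m=O(\|v_j\|)$. For the even form of Section \ref{Z}, it gives $\langle v_j,\xi\rangle=O(\delta\|v_j\|)$. But this form has no zero on $I$, so \eqref{vj} shows that $\|v_j\|=O(|\langle v_j,\xi\rangle|)$. This is a contradiction for small $\delta$.
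\end{proof}

\subsection{Counting branchings}

We now know that off $B$, in every cluster,
\begin{equation}\label{thin}
\frac{y_a-y_b}{y_j-y_a}\longrightarrow0\qquad(j\ge2,\ a,b<j).
\end{equation}
Let $\Gamma'$ be a circle $|x|=\rho'$ with $\sqrt\rho<\rho'<1$, enclosing all interior points of $B$.

\begin{lemma}\label{nobranch}
For large $d$, the sheets $j\ge2$ have no branching between $\Gamma$ and $\Gamma'$.
\end{lemma}

\begin{proof}
For the non-outer clusters this is inherited from $M_d$. Let $h$ be the number of branchings of $\Omega$ between the two circles, and suppose that one of them involves a sheet $j\ge2$. By \eqref{thin}, the monodromy around a point of $B$ can only exchange the sheets $0$ and $1$. So $h\ge2$, and if $h=2$ both branchings join the same two sheets.

Let $\Omega'$ be the part of $\Omega$ outside $\Gamma'$, and let $K$ be the union of its components not containing $\beta$. The boundary of $K$ over $\partial\DD$ consists of ovals.

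We claim that $K$ contains no sheet $j\ge2$. If it contained sheets $a<j$ with $j\ge2$, then \eqref{twist} for $\Lambda=K$ and \eqref{sum} would make $\bar\vartheta_j$ constant. If it consisted of a single sheet $j\ge2$, apply \eqref{twist} to $\Omega'\setminus K$ and sum over $k$. Erasing an oval turns $\tau_i$ into $\tau_i$ or $\tau_{i-1}$. So $\sum_{i\ne j}\bar\vartheta_i$ would differ by a constant from $\sum_{i\ge1}\bar\vartheta_i$ or from $\sum_{i\ge2}\bar\vartheta_i$. Both cases contradict Lemma \ref{nonzero}.

So $K$ consists of $k\le2$ of the sheets $0,1$. The component of $\beta$ has $r+2-k$ boundary circles over $\partial\DD$. Over $\Gamma'$ it has $r+1-k$, or possibly $r$ if $k=0$. It therefore contains at least $2r+1-2k$ branchings if $k>0$, and at least $2r$ if $k=0$. We compare this with Lemma \ref{structure}(c).

\vspace{1ex}
\textbf{Case 1: $k=0$.} Then $h\le1$, a contradiction.

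\vspace{1ex}
\textbf{Case 2: $k=1$.} Then $h=2$ and $c_1=c$, and one of the sheets $0,1$ has no branching between the circles. Consider the product of its differences with all other sheets $\eta$ of $\Omega$. This has winding number $c_1+\dots+c_r=rc$ along $\Gamma$, hence along $\Gamma'$. By \eqref{thin}, the sheets $0$ and $1$ give the same winding number along $\Gamma'$. For the one lying in $K$, we can push $\Gamma'$ to $\partial\DD$. There the winding number is $1$ modulo $c$ by Lemma \ref{model}(d), a contradiction.

\vspace{1ex}
\textbf{Case 3: $k=2$.} If $K$ has $h'$ branchings, then $h+h'+2(c_1-c)\le4$. Let $c'_1$ be the winding number of $\eta_1-\eta_0$ along $\Gamma'$. The discriminant of $K$ is real on the boundary, so $2c_1'=-h'\ge-4$. On the other hand, for an outer cluster the function
$$\prod_{a<b}(\eta_a-\eta_b)^2\cdot\sum_{a<b}(\eta_a-\eta_b)^{-2}$$
is holomorphic between the circles. On both circles the sum is dominated by its term $(0,1)$. Counting zeros gives $h-2(c_1'-c_1)\ge0$. Thus $2c_1'\le2c+4<-4$, a contradiction.
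\end{proof}

\begin{proof}[Proof of Proposition \ref{improve}]
By Lemma \ref{pin}, for large $r$ the sheets of every limit curve $Z'$ are within $\delta/4$ of those of $S$ over $\Gamma$. Suppose that the proposition fails for a sequence $X_d$. Along a subsequence, Lemma \ref{limit} gives (T1) with $\delta/2$, and Lemma \ref{nobranch} gives the absence of branchings. The maximum principle then makes \eqref{thin} uniform on $\Gamma$, which gives (T2) with $20$. This is a contradiction.
\end{proof}

\section{Examples}

We return to Theorem \ref{count}, and show that the theorem of \cite{BL} is false without some assumption.

\begin{prop}\label{honey}
Let $d\ge3$ and $P=\sum\alpha_{i,j}t^{i^2+ij+j^2}z^iw^j$. If all $\alpha_{i,j}=1$, then $X(t)$ has exactly $3(d-2)$ real inflection points for small $t>0$. As the $\alpha_{i,j}$ range over positive numbers, each of the values
$$3(d-2),\ 3(d-2)+2,\ \dots,\ d(d-2)$$
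occurs.
\end{prop}

\begin{proof}
The tropical curve is a honeycomb whose bounded edges all have length $1$. It has $(d-2)(d-3)/2$ vertices dual to $T_1$ with three bounded edges. At each of them $k_i=1$ and $\gamma_i>0$, so all are critical. If all $\alpha_{i,j}=1$, then $b_1=b_2=b_3$ and all count in $\nu_+$. If $(\log\alpha_{i,j})$ is a large multiple of a general vector, one $b_i$ dominates at each vertex, and $\nu_+=\nu_0=0$. The walls $2\max b_i=b_1+b_2+b_3$ of different vertices involve different sets of coefficients, so a general path crosses them one at a time.
\end{proof}

For $d=4$ and $\alpha_{i,j}=1$ this can be seen directly. After rescaling, the equation is symmetric in $z_1,z_2,z_3$. Its restriction to $z_1+z_2+z_3=0$ is thus a multiple of $(z_1z_2+z_2z_3+z_3z_1)^2$, so this line is a real bitangent with non-real points of contact. This agrees with \cite[Theorem A]{Ge}. It shows, however, that the assertion in \cite[Section 3]{Ge} that real bitangents stay totally real for triangulations admitting generic lengths needs a further hypothesis.

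\end{document}
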